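\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pe}{\widetilde P^r}

\begin{document}
\title{A Short Classification of the Posets\\
That Admit $(m-1)$- or $(m-2)$-Perfect\\
Binary Codes of Codimension $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Krotov characterized the posets that admit a binary $r$-perfect
code of codimension $m$ with $r\ge m-2$. For $r=m-2$ their proof goes
through fourteen cases. We give a short self-contained proof based on one
alternative: either the ball is essentially the Hamming ball of length $5$
and radius $2$, or one ideal of cardinality $r$ differs from each of the
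others by a single exchange. In the second situation a parity condition
decides whether a perfect code exists. The proof also supplies a poset
that the original case analysis omits, the antichain of seven elements.
\end{abstract}

\section{Introduction}

We consider perfect binary codes, linear or not, in the poset metrics of
Brualdi, Graves, and Lawrence \cite{BGL}. One can fix the poset and look
for perfect codes \cite{AKKK}, or fix a code and look for the posets that
make it perfect \cite{HK,HKP}; recent examples can be found in \cite{WSKO}.
Kim and Krotov \cite{KK} fixed only the difference between the codimension
$m$ and the radius $r$, and classified the posets for $m-r\le 2$. Their
argument for $m-r=2$, the only one known to us, bounds the height of the
poset and two further parameters. It then treats fourteen pairs of values
of these parameters, many with subcases, by means of diagrams.

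Theorems \ref{th1} and \ref{th2} below are the two main theorems of
\cite{KK}, the second with a small correction (Remark \ref{rem}). Our proof
asks only whether some ideal of cardinality $r+1$ has at least three
maximal elements. If so, a count leads to the repetition code of length
$5$. If not, the ideals of cardinality $r$ form what we call a star
(Lemma \ref{center}), and all stars are treated at once
(Lemma \ref{parity}). The few elementary facts that we share with \cite{KK}
are proved again, so no outside result is used.

Let $P=([n],\preceq)$ be a poset on $[n]=\{1,\ldots,n\}$. An \emph{ideal}
is a subset that contains, with each of its elements, all smaller ones; an
\emph{$r$-ideal} is an ideal with $r$ elements. Unions and intersections of
ideals are ideals. We write $\langle X\rangle$ for the least ideal
including $X$, and $\max(X)$, $\min(X)$ for the sets of maximal and minimal
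elements of $X$.

Binary words of length $n$ are identified with subsets of $[n]$, so that
$+$ is the symmetric difference, and $2^X$ is the space of all subsets of
$X$. We abbreviate $X+\{a\}$ to $X+a$ and $X\setminus\{a\}$ to $X-a$. The
\emph{ball} of radius $r$ is
$$\BB\triangleq\{x\subseteq[n] : |\langle x\rangle|\le r\}.$$
A set $\CC$ of words is an \emph{$r$-perfect $P$-code} if the balls
$c+\BB$, $c\in\CC$, partition $2^{[n]}$. It has \emph{codimension} $m$ if
$|\CC|=2^{n-m}$, that is, if $|\BB|=2^m$. After a translation we may, and
always do, assume $\emptyset\in\CC$.

Throughout, $0\le r\le m\le n$, and
\begin{itemize}
\item $\delta\triangleq m-r$;
\item $\II$ is the family of all $r$-ideals of $P$;
\item $P^r$ is their union and $Z$ is their intersection;
\item $\Pe\triangleq P^r\setminus Z$, with the induced order, is the
      \emph{essential part} of $P$, as in \cite{KK};
\item $s\triangleq r-|Z|$ is the \emph{essential radius}.
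\end{itemize}

\section{Auxiliary Statements}

The first proposition is routine. Its last two parts let us pass between
the family $\II$ and the pair $(\Pe,s)$.

\begin{proposition}\label{basic}\mbox{}\\
{\rm a)} Between two ideals $I\subseteq J$ there are ideals of all
cardinalities from $|I|$ to $|J|$.\\
{\rm b)} $\BB$ consists of the subsets of the $r$-ideals.\\
{\rm c)} $\II=\{Z\cup X : X\mbox{ is an $s$-ideal of }\Pe\}$.\\
{\rm d)} For $a,b\in\Pe$, we have $a\preceq b$ if and only if every
$r$-ideal containing $b$ contains $a$.
\end{proposition}
\begin{IEEEproof}
a) Add to $I$ a minimal element of $J\setminus I$, and repeat.

b) By a), an ideal with at most $r$ elements lies in an $r$-ideal.

c) Since $Z$ and $P^r$ are ideals, a set $X\subseteq\Pe$ is an ideal of
$\Pe$ exactly when $Z\cup X$ is an ideal of $P$.

d) ``Only if'' is clear. Let $a\not\preceq b$. Since $b\in P^r$ and
$a\notin Z$, we have $|\langle b\rangle|\le r$, and some $J\in\II$ misses
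$a$. An $r$-ideal between $\langle b\rangle$ and $\langle b\rangle\cup J$
contains $b$ but not $a$.
\end{IEEEproof}

The next two necessary conditions come from
\cite[Lemma 3.2 and Corollary 3.4]{KK}.

\begin{lemma}\label{nec}
Let $\CC$ be an $r$-perfect $P$-code of codimension $m$.\\
{\rm a)} $|I\setminus J|\le\delta$ for all $I,J\in\II$.\\
{\rm b)} For every $(r+1)$-ideal $V$ there is $J\in\II$ with
$$\max(V)\subseteq V\setminus J,\qquad |V\setminus J|\le\delta+1.$$
\end{lemma}
\begin{IEEEproof}
If $I,J\in\II$, then every subset of $I\cup J$ is a sum of two words of
$\BB$. The balls around codewords are disjoint, so
\begin{equation}\label{pack}
c,c'\in\CC,\quad c+c'\subseteq I\cup J\quad\Longrightarrow\quad c=c'.
\end{equation}

a) By (\ref{pack}), the $2^{n-m}$ codewords have distinct restrictions to
the complement of $I\cup J$. Hence $|I\cup J|\le m$.

b) Write $V=c+x$ with $c\in\CC$ and $x\subseteq J\in\II$. Here
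$c\ne\emptyset$, because $|V|>r$. Let $v\in\max(V)$, so that $V-v\in\II$.
If $v\in J$, then $c\subseteq(V-v)\cup J$, contrary to (\ref{pack}) with
$c'=\emptyset$. Thus $v\notin J$. The inequality follows from a) applied to
$V-v$ and $J$.
\end{IEEEproof}

\section{Stars}

We call $\II$ a \emph{star} if
\begin{equation}\label{star}
\II=\{I_0\}\cup\{I_0-\varphi(y)+y : y\in Y\}
\end{equation}
for some $I_0$, some possibly empty set $Y\subseteq[n]\setminus I_0$, and
some map $\varphi:Y\to I_0$. The \emph{type} of the star is the list
$(\lambda_1,\ldots,\lambda_t)$ of the cardinalities of the nonempty fibers
of $\varphi$, in nonincreasing order.

The following lemma takes the place of the case analysis. It does not
involve codes.

\begin{lemma}\label{center}
Suppose that $|I\setminus J|\le2$ for all $I,J\in\II$, and that every
$(r+1)$-ideal has at most two maximal elements. Then $\II$ is a star.
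\end{lemma}
\begin{IEEEproof}
First, \emph{$I\setminus J$ is a chain for all $I,J\in\II$.} Otherwise it
consists of two incomparable elements, both of which are maximal in
$I\cup J$. For $b\in\min(J\setminus I)$, these two and $b$ are three
maximal elements of the $(r+1)$-ideal $I+b$.

Next, \emph{there is $I_0\in\II$ with $|L\setminus I_0|\le1$ for all
$L\in\II$.} If no difference of $r$-ideals has two elements, any $I_0$ will
do. Otherwise take $I,J\in\II$ with
$$I\setminus J=\{a\prec a'\},\qquad J\setminus I=\{b\prec b'\}.$$
As $I$ and $J$ are ideals, $a$ and $a'$ are incomparable with $b$ and $b'$.
Consider the $r$-ideal $I_0\triangleq(I\cap J)\cup\{a,b\}$, for which
$$J=I_0-a+b',\qquad I=I_0-b+a'.$$
Suppose that $|L\setminus I_0|=2$ for some $L\in\II$. The chain
$I_0\setminus L$ cannot contain both $a$ and $b$; by symmetry, let
$a\in L$. Then $b'\in L$, since otherwise
$L\setminus J=(L\setminus I_0)+a$ has three elements. Hence $b\in L$, and
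the same argument with $I$ in place of $J$ gives $a'\in L$. Now the chain
$L\setminus I_0$ contains both $a'$ and $b'$, a contradiction.

So every $r$-ideal other than $I_0$ has the form $I_0-v+y$, where
$v\in I_0$ and $y\notin I_0$. Both $v$ and $y$ are maximal in the
$(r+1)$-ideal $I_0+y$, because deleting either leaves an ideal. There is no
third maximal element, so $y$ determines $v$. This is (\ref{star}).
\end{IEEEproof}

Now we decide which stars admit perfect codes; here $\delta$ is arbitrary.
The construction extends the check matrices of
\cite[Proposition 4.3]{KK}, where $\delta=1$. The criterion overlaps with
the results of Hyun and Kim \cite{HK} on extended Hamming codes. In
particular, the existence of codes for the types $(4,2)$ and $(2,2,2)$ is
credited to them in \cite{KK}, where the type $(3,3)$ is excluded by
inspection.

\begin{lemma}\label{parity}
Let $\II$ be a star of type $(\lambda_1,\ldots,\lambda_t)$. An $r$-perfect
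$P$-code of codimension $m$ exists if and only if all $\lambda_i$ are even
and $\lambda_1+\cdots+\lambda_t=2^{\delta+1}-2$.
\end{lemma}
\begin{IEEEproof}
By (\ref{star}), the ball $\BB$ is the disjoint union of
$$2^{I_0}\quad\mbox{and}\quad
H_y\triangleq\{y\}+2^{I_0-\varphi(y)},\quad y\in Y.$$
Thus $|\BB|=2^{r-1}(2+|Y|)$, which equals $2^m$ exactly when
$|Y|=2^{\delta+1}-2$.

{\it Only if:} Call the cosets of $2^{I_0}$ \emph{layers}. A ball $c+\BB$
consists of the whole layer of $c$ and, for each $y\in Y$, a half of the
layer of $c+y$, obtained by fixing the coordinate $\varphi(y)$. Two halves
of one layer intersect if they fix different coordinates.

Let $\CC$ be perfect and $y\in Y$. The ball $\BB$ covers the half $H_y$ of
the layer of $\{y\}$. Hence exactly one other ball $c+\BB$, $c\in\CC$,
meets this layer, and it covers the complementary half. This means that
$$c\setminus I_0=\{y\}+\{y'\},\qquad y'\in Y,\quad\varphi(y')=\varphi(y).$$
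Here $y'\ne y$, because $c\notin\BB$. The same ball $c+\BB$ meets the layer
of $\{y'\}$, so $(y')'=y$. Therefore $y\mapsto y'$ splits every fiber of
$\varphi$ into pairs.

{\it If:} Split the fibers into pairs. There are $2^\delta-1$ pairs in all;
denote them by $\{y_v,y'_v\}$, where $v$ runs over the nonzero vectors of
$\mathbb{F}_2^\delta$. Define a linear map
$h:2^{[n]}\to2^{I_0}\times\mathbb{F}_2^\delta$ on singletons by
\begin{gather*}
h(\{a\})=(\{a\},0)\quad\mbox{for }a\in I_0,\\
h(\{y_v\})=(\emptyset,v),\qquad h(\{y'_v\})=(\{\varphi(y_v)\},v),
\end{gather*}
and by zero on the remaining ones. It maps $2^{I_0}$ onto
$2^{I_0}\times\{0\}$, and it maps $H_{y_v}$ and $H_{y'_v}$ onto
complementary halves of $2^{I_0}\times\{v\}$. Since $|\BB|=2^m$, the
restriction of $h$ to $\BB$ is a bijection. So the kernel of $h$ is an
$r$-perfect code of codimension $m$.
\end{IEEEproof}

It remains to describe stars in terms of the order. Let
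$S(\lambda_1,\ldots,\lambda_t)$ be the poset on a disjoint union
$\{a_1,\ldots,a_t\}\cup Y_1\cup\cdots\cup Y_t$, $|Y_j|=\lambda_j\ge1$,
whose only strict relations are
$$a_i\prec y\quad\mbox{for }y\in Y_j,\ j\ne i.$$
In particular, $S(\lambda)$ is an antichain of $\lambda+1$ elements.

\begin{proposition}\label{order}
$\II$ is a star of type $(\lambda_1,\ldots,\lambda_t)$ if and only if
$\Pe\cong S(\lambda_1,\ldots,\lambda_t)$ and $s=t$.
\end{proposition}
\begin{IEEEproof}
Assume (\ref{star}) and put $A\triangleq\varphi(Y)$. Then
$Z=I_0\setminus A$, $\Pe=A\cup Y$, and $s=|A|=t$. By
Proposition \ref{basic}(d), the elements of $A$ are minimal in $\Pe$, and
the elements of $\Pe$ strictly below $y\in Y$ are those of $A-\varphi(y)$.

Conversely, the $t$-ideals of $S(\lambda_1,\ldots,\lambda_t)$ are
$A=\{a_1,\ldots,a_t\}$ and the sets $\langle y\rangle=A-a_j+y$, $y\in Y_j$.
Apply Proposition \ref{basic}(c).
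\end{IEEEproof}

\section{$m$- and $(m-1)$-Perfect Codes}

Part b) of the next theorem is \cite[Theorem 4.4]{KK}, where the set
$I\cup\{a_1,a_2,a_3\}$ appears as $P^r$.

\begin{theorem}\label{th1}\mbox{}\\
{\rm a)} $P$ admits an $m$-perfect code of codimension $m$ if and only if
it has just one $m$-ideal.\\
{\rm b)} $P$ admits an $(m-1)$-perfect code of codimension $m$ if and only
if it has an $(m-2)$-ideal $I$ and distinct elements $a_1,a_2,a_3\notin I$
with the following properties:
\begin{itemize}
\item $\langle a_i,a_j\rangle=I\cup\{a_i,a_j\}$ whenever $i\ne j$;
\item if $a\notin I\cup\{a_1,a_2,a_3\}$, then $\langle a\rangle$ includes
      some $I+a_i$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
If a code exists and $\delta\le1$, then $\II$ is a star by Lemmas \ref{nec}
and \ref{center}. So, by Lemma \ref{parity}, a code exists exactly when
$\II$ is a star with $Y=\emptyset$ (for $\delta=0$) or a star of type $(2)$
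(for $\delta=1$). This proves a). Type $(2)$ means that
\begin{equation}\label{three}
\II=\{I+a_1,\,I+a_2,\,I+a_3\}
\end{equation}
for an $(r-1)$-ideal $I$ and distinct $a_1,a_2,a_3\notin I$, and we only
have to rephrase this.

Under (\ref{three}), the ideals $\langle a_i,a_j\rangle$ and
$\langle a\rangle$ of the statement lie in no $r$-ideal, so they have more
than $r$ elements. Hence the former equals the $(r+1)$-ideal
$I\cup\{a_i,a_j\}$, and the latter includes an $r$-ideal. Conversely, the
two properties imply that an $r$-ideal lies in $I\cup\{a_1,a_2,a_3\}$ and
contains at most one $a_i$. Each $I+a_i$ is an ideal, being the
intersection of the two ideals $\langle a_i,a_j\rangle$, $j\ne i$. This
gives (\ref{three}).
\end{IEEEproof}

\section{The Case $r=m-2$}

\begin{theorem}\label{th2}
Let $r=m-2$. The poset $P$ admits an $r$-perfect code of codimension $m$ if
and only if one of the following holds:\\
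{\rm a)} $\Pe$ is an antichain of five elements and $s=2$;\\
{\rm b)} $\Pe\cong S(6)$, an antichain of seven elements, and $s=1$;\\
{\rm c)} $\Pe\cong S(4,2)$ and $s=2$;\\
{\rm d)} $\Pe\cong S(2,2,2)$ and $s=3$.
\end{theorem}
\begin{IEEEproof}
{\it If:} In b)--d), use Proposition \ref{order} and Lemma \ref{parity}.
In a), by Proposition \ref{basic}(b,c), the ball consists of the subsets of
$P^r$ with at most two elements in $\Pe$. So the words that avoid $Z$ and
contain all or none of $\Pe$ form an $r$-perfect code, of codimension
$|Z|+4=m$.

{\it Only if:} Suppose first that every $(r+1)$-ideal has at most two
maximal elements. By Lemmas \ref{nec}(a) and \ref{center}, $\II$ is a star.
By Lemma \ref{parity}, its type is a partition of $6$ into even parts, that
is, $(6)$, $(4,2)$, or $(2,2,2)$. Proposition \ref{order} gives b), c),
or d).

Now suppose that some $(r+1)$-ideal has at least three maximal elements.
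Delete three of them to obtain an $(r-2)$-ideal $K$. The deleted elements
belong to $M\triangleq\min([n]\setminus K)$.

Call a set $X\subseteq[n]\setminus K$ \emph{light} if $K\cup X\in\BB$. For
example, all subsets of $M$ with at most two elements are light. A light
set $X$ accounts for the $2^{r-2}$ words of $X+2^K\subseteq\BB$, and
$|\BB|=16\cdot2^{r-2}$. So there are at most $16$ light sets, and $16$ of
them account for the whole ball.

For any three-element set $T\subseteq M$, the set $V=K\cup T$ is an
$(r+1)$-ideal with $T\subseteq\max(V)$. Lemma \ref{nec}(b) gives $J\in\II$
with $V\setminus J=T$. Thus $J=K\cup\{a,a'\}$ with $a,a'\notin K\cup T$,
where we may take $a$ minimal in $J\setminus K$. Then $a\in M\setminus T$,
and so $|M|\ge4$.

If $|M|=4$, then every $a\in M$ arises in this way, from $T=M-a$, and its
partner $a'$ is outside $M$. Since $K\cup\{a,a'\}$ is an ideal, $a$ is the
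unique element of $[n]\setminus K$ strictly below $a'$; hence the four
partners are distinct. The $11$ subsets of $M$ with at most two elements
and the $8$ sets $\{a'\}$, $\{a,a'\}$ are $19$ light sets, which is too
many.

Therefore $M$ includes a five-element antichain $M'$. Its $1+5+10=16$
subsets with at most two elements account for the whole ball. So the
$r$-ideals are exactly the sets $K\cup X$ with $X\subseteq M'$, $|X|=2$.
Hence $Z=K$ and $\Pe=M'$, which is a).
\end{IEEEproof}

\begin{remark}\label{rem}
The proof of \cite[Theorem 6.1]{KK} arrives at three posets, those in a),
c), and d); the last two are its subcases (z) and (y). Item b) has to be
added, as the Hamming code of length $7$ shows ($m=3$, $r=1$). In the
notation of \cite{KK} it has $(\lambda,k)=(6,7)$. This pair satisfies the
bound of \cite[Lemma 5.4]{KK} with equality, but is not among the fourteen
pairs examined there. The value of $s$ is also a necessary part of the
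statement: an antichain of five elements is its own essential part for
$r=1$ as well, and it admits no $1$-perfect code.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKKK}
J.~Ahn, H.~K.~Kim, J.~S.~Kim, and M.~Kim, ``Classification of perfect
linear codes with crown poset structure,'' \emph{Discrete Math.}, vol.~268,
pp.~21--30, 2003.

\bibitem{BGL}
R.~A.~Brualdi, J.~S.~Graves, and K.~M.~Lawrence, ``Codes with a poset
metric,'' \emph{Discrete Math.}, vol.~147, pp.~57--72, 1995.

\bibitem{HK}
J.~Y.~Hyun and H.~K.~Kim, ``The poset structures admitting the extended
binary Hamming code to be a perfect code,'' \emph{Discrete Math.},
vol.~288, pp.~37--47, 2004.

\bibitem{HKP}
J.~Y.~Hyun, H.~K.~Kim, and J.~R.~Park, ``Weighted posets and digraphs
admitting the extended Hamming code to be a perfect code,'' \emph{IEEE
Trans. Inf. Theory}, vol.~65, no.~8, pp.~4664--4672, 2019.

\bibitem{KK}
H.~K.~Kim and D.~S.~Krotov, ``The poset metrics that allow binary codes of
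codimension $m$ to be $m$-, $(m-1)$-, or $(m-2)$-perfect,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~11, pp.~5241--5246, 2008. Citations refer
to the authors' version, arXiv:0705.2807.

\bibitem{WSKO}
R.~Wu, M.~Shi, D.~S.~Krotov, and F.~\"Ozbudak, ``Poset orthogonal arrays as
algebraic designs in multigraphs,'' arXiv:2612.10192, 2026.

\end{thebibliography}
\end{document}
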